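\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb A}
\newcommand{\bE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\row}[2]{\begin{pmatrix} #1 & #2 \end{pmatrix}}

\title{A Short Proof of Agler-Commutant Lifting on an Annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{47A20 (Primary), 47A48, 47A57, 47B32 (Secondary)}
\keywords{commutant lifting, test functions, annulus, operator argument}

\begin{document}

\begin{abstract}
This note gives a short, self-contained proof of the commutant lifting
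theorem of McCullough and Sultanic \cite{MS} for the annulus, in which the
test functions are the inner functions with two zeros. The method is
evaluation at an operator argument, used by Ball and Bolotnikov \cite{BB}
on polynomially defined domains. It reduces both implications to one
algebraic lemma about colligations, and so removes the regularizations and
weak operator limits of the original proof. The hypotheses of minimality
and separability are not needed, and one of the two conditions defining an
Agler decomposition turns out to hold automatically.
\end{abstract}

\maketitle

\section{Introduction}

Agler's work on the polydisc \cite{Ag} led to a form of Pick interpolation
in which a family $\Psi$ of test functions is given, and the interpolants
are transfer functions built from $\Psi$. On the polydisc $\Psi$ consists
of the coordinate functions. On an annulus the natural family is infinite,
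and finite sums of positive kernels become integrals. See \cite{Am},
\cite{DM} and, for operator-valued functions, \cite{BG}.

Since Sarason's paper \cite{S}, interpolation theorems have been
accompanied by commutant lifting theorems. For Agler's class on the
polydisc, the lifting theorem is due to Ball, Li, Timotin and Trent
\cite{BLTT}. Ambrozie and Eschmeier \cite{AE} treat analytic polyhedra.
Barik, Bhattacharjee and Das \cite{BBD} treat weighted Bergman spaces on
the ball, by iterating the colligation equations and estimating a
remainder. McCullough and Sultanic treat finite families of test functions
in \cite{MSe}, and the infinite family on the annulus in \cite{MS}.

The last of these theorems is the subject of this note. The only earlier
proof known to us is the original one. It regards the test functions as a
multiplication operator $Z$ on a Hardy space. There the operator $I-ZA$ in
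the transfer function $D+C(I-ZA)^{-1}ZB$ need not be invertible, and each
implication requires its own regularization and passage to the limit
\cite[Sections 7 and 9]{MS}. But $I-ZA$ is always invertible as an
analytic function on the open annulus, and the operator $T$ being lifted
has its spectrum there. We therefore compute with analytic functions,
bounded or not, and substitute $T$ for the variable on the left of their
Laurent coefficients. Both implications then come from
Lemma~\ref{lem:key}, whose proof consists of multiplying an equation by
$I-ZA$ or by its inverse. The same substitution evaluates the integral in
the theorem. This replaces the integration theory and the uniform
estimates on test functions in \cite[Sections 4 and 5]{MS}.

The tools are known ones. Left evaluation at an operator argument and its
product rule are standard in interpolation theory. See \cite{BtH} for a
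survey, and \cite{FtHK} for the translation of commutant lifting on the
disc into this language. The closest precedent for our argument is the
work of Ball and Bolotnikov \cite{BB}, which combines such evaluations
with unitary colligations on domains defined by a matrix polynomial; see
also \cite{AE}. Lemma~\ref{lem:key} adapts that method to a continuum of
test functions. The lurking isometry is, in different notation, that of
\cite{MS}. What this note adds is the observation that these tools prove
the whole annulus theorem with no estimate deeper than Cauchy's. No result
of \cite{MS}, and no interpolation or lifting theorem, is used.

\section{Preliminaries and Main Result}

Throughout, $0<q<1$, $\bA=\{z:q<|z|<1\}$, and $\mathbb D$ is the open unit
disc. The definitions in this section are those of \cite{MS}. Sums over
$n$ run over $\mathbb Z$ unless otherwise indicated.

\subsection{The test functions}

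For $|w|=\sqrt q$, let $\psi_w:\bA\to\mathbb D$ be the analytic function
which extends continuously to the boundary with modulus one, has zeros
exactly at $\sqrt q$ and $w$ (counted with multiplicity), and satisfies
$\psi_w(1)=1$. The map $w\mapsto\psi_w$ is a homeomorphism of a circle
onto a subset $\Psi$ of $H^\infty(\bA)$; see Section~\ref{sec:details}.
All we shall use is that $\Psi$ is compact in the supremum norm and that
its members map $\bA$ into $\mathbb D$.

A \emph{tagged partition} $P=(\omega_j,\psi_j)$ is a finite Borel
partition $(\omega_j)$ of $\Psi$ together with points
$\psi_j\in\omega_j$. Its mesh $|P|$ is the largest diameter of a cell.
Tagged partitions are directed by refinement, and $|P|\to0$ along this
directed set because $\Psi$ is compact.

\subsection{Transfer functions}

A \emph{$\Psi$-unitary colligation} consists of Hilbert spaces $\cE$ and
$\cH$, a unital $*$-representation $\rho:C(\Psi)\to\cB(\cE)$, and a
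unitary operator
\[
 U=\begin{pmatrix}A&B\\ C&D\end{pmatrix}\in\cB(\cE\oplus\cH).
\]
By the spectral theorem, to give $\rho$ is to give a spectral measure
$\bE$ on $\Psi$. Applying $\rho$ to evaluation at $z\in\bA$ produces
\begin{equation}\label{eq:Z}
 Z(z)=\int_\Psi\psi(z)\,d\bE(\psi).
\end{equation}
The Riemann sums $Z_P(z)=\sum_j\psi_j(z)\bE(\omega_j)$ satisfy
\begin{equation}\label{eq:ZP}
 \sup_{z\in\bA}\|Z(z)-Z_P(z)\|\le|P|,
\end{equation}
so $Z$ is analytic. Since $\|Z(z)\|\le\max_{\psi\in\Psi}|\psi(z)|<1$, the
function $(I-ZA)^{-1}$ is also analytic on $\bA$. The \emph{transfer
function} of the colligation is
\begin{equation}\label{eq:F}
 F=D+HZB,\qquad\text{where } H=C(I-ZA)^{-1}.
\end{equation}
The \emph{Schur-Agler class} $\mathcal S(\bA,\cH)$ is the set of all such
$F$. The identity $\row{HZ}{I}U=\row{H}{F}$ gives
$I-FF^*=H(I-ZZ^*)H^*\succeq0$ at each point, so $\|F(z)\|\le1$.

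\subsection{The Hardy space}

Put $a_n=(1+q^{2n})^{-1}$ and $\zeta_n(z)=\sqrt{a_n}\,z^n$. The Hardy
space $H^2(k)$ has orthonormal basis $(\zeta_n)$ and kernel
$k(z,w)=\sum a_n(z\bar w)^n$. Thus $H^2(k)\otimes\cH$ consists of the
analytic functions $h=\sum z^nh_n$ from $\bA$ to $\cH$ for which
\[
 \|h\|^2=\sum(1+q^{2n})\|h_n\|^2
 =\lim_{t\uparrow1}\int_0^{2\pi}
 \bigl(\|h(te^{i\tau})\|^2+\|h(qt^{-1}e^{i\tau})\|^2\bigr)\frac{d\tau}{2\pi}
\]
is finite. By the second formula, multiplication by a bounded analytic
function $F$, scalar or $\cB(\cH)$-valued, is an operator $M_F$ of norm at
most $\|F\|_\infty$.

The statement of the main theorem involves $1/k$. The following identity
from \cite{MS} is given a direct proof in Section~\ref{sec:details}.

\begin{proposition}\label{prop:k}
There is a constant $\gamma>0$ such that $\gamma\,k(z,-w)\,k(z,w)=1$ for
$z,w\in\bA$. Equivalently, $\gamma\sum_n(-1)^na_na_{N-n}$ is $1$ for $N=0$
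and is $0$ for every other integer $N$.
\end{proposition}

\subsection{The functional calculus}

Fix a Hilbert space $\cM$ and $T\in\cB(\cM)$ with $\sigma(T)\subset\bA$.
Choose $q<r<s<1$ with $\sigma(T)\subset\{r<|z|<s\}$. The spectral radius
formula for $T$ and $T^{-1}$ gives
\begin{equation}\label{eq:c}
 c:=\sum_{n\ge0}\|T^n\|s^{-n}+\sum_{n<0}\|T^n\|r^{-n}<\infty.
\end{equation}
Let $T_n=\zeta_n(T)$. As $\sqrt{a_n}\le\min(1,q^{-n})$, we have
$\sum\|T_n\|\le c$. For $Q\in\cB(\cM)$ define
\[
 k(T,T^*)(Q)=\sum T_nQT_n^*,\qquad
 \tfrac1k(T,T^*)(Q)=\gamma\sum(-1)^nT_nQT_n^*.
\]
Composing these maps gives an absolutely convergent double series.
Collecting the multiples of $T^NQT^{*N}$ and using
Proposition~\ref{prop:k} yields
\begin{equation}\label{eq:inverse}
 \tfrac1k(T,T^*)\bigl(k(T,T^*)(Q)\bigr)=Q.
\end{equation}

A \emph{lifting} of $T$ is an isometry $V:\cM\to H^2(k)\otimes\cH$ such
that $V^*M_\varphi=\varphi(T)V^*$ for every $\varphi\in H^\infty(\bA)$.

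\subsection{Agler decompositions}

As in \cite[Section 4.1]{MS}, a \emph{$\cB(\cM)$-valued measure} assigns
a positive operator to each Borel subset of $\Psi$ and is countably
additive in the weak operator topology.

\begin{definition}\label{def:ad}
Let $X\in\cB(\cM)$ commute with $T$. A $\cB(\cM)$-valued measure $\mu$ is
an \emph{Agler decomposition} for $(T,X)$ if
\begin{itemize}
\item[(i)] for every Borel set $\omega$ and every
$\varphi\in H^\infty(\bA)$ with $\|\varphi\|_\infty\le1$,
\[
 \varphi(T)\,k(T,T^*)(\mu(\omega))\,\varphi(T)^*
 \preceq k(T,T^*)(\mu(\omega));
\]
\item[(ii)] $\displaystyle \tfrac1k(T,T^*)(I-XX^*)
 =\mu(\Psi)-\int\psi(T)\,d\mu(\psi)\,\psi(T)^*$.
\end{itemize}
The integral is the weak operator limit, over tagged partitions, of the
sums $\sum_j\psi_j(T)\mu(\omega_j)\psi_j(T)^*$.
\end{definition}

\subsection{The main result}

\begin{theorem}[McCullough and Sultanic]\label{thm:main}
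Let $T\in\cB(\cM)$ have spectrum in $\bA$, let
$V:\cM\to H^2(k)\otimes\cH$ be a lifting of $T$, and let $X\in\cB(\cM)$
commute with $T$. Then the two conditions below are equivalent.
\begin{itemize}
\item[(sc)] $XV^*=V^*M_F$ for some $F\in\mathcal S(\bA,\cH)$.
\item[(ad)] The pair $(T,X)$ has an Agler decomposition.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite[Theorem 2.9]{MS} it is also assumed that $\cM$ is separable and
that the lifting is minimal. Neither assumption is used here. We shall
also see that, for every $\cB(\cM)$-valued measure, condition (i) holds
(Lemma~\ref{lem:J}) and the integral in (ii) converges in norm
(Lemma~\ref{lem:measure}).
\end{remark}

\section{Left Evaluation and Liftings}

Let $\cK$ be a Hilbert space and let $G(z)=\sum z^nG_n$ be an analytic
function from $\bA$ to $\cB(\cK,\cM)$, not necessarily bounded. Its
\emph{left evaluation} at $T$ is
\[
 [G]=\sum T^nG_n\in\cB(\cK,\cM).
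\]
Functions with values in $\cM$ are included by taking $\cK=\mathbb C$.
The series converges because, by \eqref{eq:c} and Cauchy's estimates,
every Banach space valued analytic function $G$ on $\bA$ satisfies
\begin{equation}\label{eq:cauchy}
 \sum\|T^n\|\,\|G_n\|\le c\max_{|z|\in\{r,s\}}\|G(z)\|.
\end{equation}
Left evaluation is linear and fixes constant functions.

\begin{lemma}\label{lem:product}
If $\varphi:\bA\to\mathbb C$ and $\Phi:\bA\to\cB(\cK',\cK)$ are analytic,
then
\[
 [\varphi G]=\varphi(T)[G]\qquad\text{and}\qquad
 [G\Phi]=\bigl[\,[G]\Phi\,\bigr].
\]
In particular, $[G]=[G']$ implies $[G\Phi]=[G'\Phi]$, and
$[G\Phi]=[G]\Phi$ if $\Phi$ is constant.
\end{lemma}

\begin{proof}
Both sides of the first identity equal $\sum_{m,n}\varphi_nT^{n+m}G_m$,
and both sides of the second equal $\sum_{m,n}T^{n+m}G_m\Phi_n$. These
double series converge absolutely by \eqref{eq:cauchy}.
\end{proof}

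The operator $J_S$ in the next lemma is the adjoint of the usual model
map; compare \cite{AEM}.

\begin{lemma}\label{lem:J}
For $S\in\cB(\cK,\cM)$, the formula $J_Sh=[Sh]$ defines a bounded operator
$J_S:H^2(k)\otimes\cK\to\cM$, and
\[
 J_SJ_S^*=k(T,T^*)(SS^*),\qquad
 J_SM_\varphi=\varphi(T)J_S\quad(\varphi\in H^\infty(\bA)).
\]
Consequently every $\cB(\cM)$-valued measure satisfies condition
{\rm(i)} of Definition~\ref{def:ad}.
\end{lemma}

\begin{proof}
We have $J_S(\sum\zeta_n\otimes e_n)=\sum T_nSe_n$. So $J_S$ is the row
operator with entries $T_nS$, which gives boundedness and the first
identity. The second follows from Lemma~\ref{lem:product}. With
$S=\mu(\omega)^{1/2}$, condition (i) becomes
$J_SM_\varphi M_\varphi^*J_S^*\preceq J_SJ_S^*$, which holds because
$\|M_\varphi\|\le1$.
\end{proof}

From now on $V$ and $X$ are as in Theorem~\ref{thm:main}, and
$S\in\cB(\cH,\cM)$ is the operator
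\[
 Se=V^*(1\otimes e).
\]

\begin{lemma}\label{lem:lift}
\begin{itemize}
\item[(a)] $\frac1k(T,T^*)(I-XX^*)=SS^*-XSS^*X^*$.
\item[(b)] A bounded analytic function $F:\bA\to\cB(\cH)$ satisfies
$XV^*=V^*M_F$ if and only if $[SF]=XS$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $V^*(\zeta_n\otimes e)=V^*M_{\zeta_n}(1\otimes e)=T_nSe$, we have
$V^*=J_S$. Hence $I=V^*V=k(T,T^*)(SS^*)$. As $X$ commutes with each $T_n$,
it follows that $I-XX^*=k(T,T^*)(SS^*-XSS^*X^*)$. Now \eqref{eq:inverse}
gives (a).

For (b), compare
\[
 V^*M_F(\zeta_n\otimes e)=[\zeta_nSFe]=T_n[SF]e
 \qquad\text{with}\qquad
 XV^*(\zeta_n\otimes e)=T_nXSe.
\]
The vectors $\zeta_n\otimes e$ span a dense subspace, and each $T_n$ is
invertible.
\end{proof}

\section{The Factorization of the Measure}

Part (a) of the next lemma is Naimark's dilation theorem. Its standard
proof is included for completeness.

\begin{lemma}\label{lem:measure}
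\begin{itemize}
\item[(a)] Every $\cB(\cM)$-valued measure has the form
$\mu=L\bE(\cdot)L^*$, where $\bE$ is a spectral measure on $\Psi$ acting
on a Hilbert space $\cE$, and $L\in\cB(\cE,\cM)$.
\item[(b)] For any such $\bE$ and $L$, and with $Z$ given by \eqref{eq:Z},
\[
 \int\psi(T)\,d\mu(\psi)\,\psi(T)^*=[LZ][LZ]^*,
\]
and the Riemann sums converge in norm.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $\cM$-valued Borel simple functions $f$ and $g$, taking values
$f_j$ and $g_j$ on the cells of a common partition $(\omega_j)$, put
$\langle f,g\rangle=\sum_j\langle\mu(\omega_j)f_j,g_j\rangle$. This form
is positive semi-definite and does not depend on the partition. Let $\cE$
be the completion modulo null vectors. Multiplication by the indicator of
$\omega$ is a symmetric idempotent, so it induces an orthogonal projection
$\bE(\omega)$ on $\cE$. The set function $\langle\bE(\cdot)f,g\rangle$ is
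countably additive for simple $f,g$, and hence, by uniform approximation,
for all $f,g\in\cE$. Thus $\bE$ is a spectral measure. Let $L^*$ send
$m\in\cM$ to the constant function $m$. Then
$\langle\bE(\omega)L^*m,L^*m\rangle=\langle\mu(\omega)m,m\rangle$, so $L^*$
is bounded and $\mu=L\bE(\cdot)L^*$.

(b) For a tagged partition $P$ we have
$[LZ_P]=\sum_j\psi_j(T)L\bE(\omega_j)$. The projections $\bE(\omega_j)$
are mutually orthogonal, so
\[
 [LZ_P][LZ_P]^*=\sum_j\psi_j(T)\mu(\omega_j)\psi_j(T)^*.
\]
By \eqref{eq:ZP} and \eqref{eq:cauchy},
$\|[LZ_P]-[LZ]\|\le c\,\|L\|\,|P|$, which tends to $0$.
\end{proof}

By Lemmas~\ref{lem:J}, \ref{lem:lift}(a) and \ref{lem:measure}(b), the
measure $\mu=L\bE(\cdot)L^*$ is an Agler decomposition for $(T,X)$ if and
only if
\begin{equation}\label{eq:lurk}
 [LZ][LZ]^*+SS^*=LL^*+XSS^*X^*.
\end{equation}

\section{The Colligation Equations}

\begin{lemma}\label{lem:key}
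Let $F$ be the transfer function of a $\Psi$-unitary colligation
$(\bE,U)$ on $\cE\oplus\cH$. Then $XV^*=V^*M_F$ if and only if there is an
$L\in\cB(\cE,\cM)$ such that
\begin{equation}\label{eq:system}
 \row{[LZ]}{S}U=\row{L}{XS}.
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:system} is the pair of equations
\[
 [LZ]A+SC=L,\qquad [LZ]B+SD=XS.
\]
The first says that $[SC]=[L(I-ZA)]$. By Lemma~\ref{lem:product} we may
multiply on the right, inside the brackets, by $(I-ZA)^{-1}$, and undo
this by multiplying by $I-ZA$. With $H$ as in \eqref{eq:F}, the first
equation is therefore equivalent to $[SH]=[L]$. Its one and only solution
is $L=[SH]$.

For this $L$, multiplying $[SH]=[L]$ on the right by $ZB$ gives
\[
 [SF]=SD+[SHZB]=SD+[LZ]B.
\]
So the second equation says that $[SF]=XS$. Apply Lemma~\ref{lem:lift}(b).
\end{proof}

\section{Proof of (ad) Implies (sc)}

Let $\mu$ be an Agler decomposition, and write $\mu=L\bE(\cdot)L^*$ as in
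Lemma~\ref{lem:measure}(a). We first make room for a unitary extension.
Choose an infinite dimensional Hilbert space $\cN$ with
$\dim\cN\ge\dim(\cE\oplus\cH)$, and a unit point mass $\delta$ on $\Psi$.
Replace $\cE$, $\bE$ and $L$ by $\cE\oplus\cN$, $\bE\oplus\delta I_{\cN}$
and $\row{L}{0}$. This leaves $\mu$ unchanged, and now both $L$ and $[LZ]$
vanish on $\cN$.

Consider the operators $\alpha=\row{[LZ]}{S}$ and $\beta=\row{L}{XS}$ from
$\cE\oplus\cH$ to $\cM$. Equation \eqref{eq:lurk} says that
$\alpha\alpha^*=\beta\beta^*$. Hence $\alpha^*m\mapsto\beta^*m$ extends to
an isometry of $(\ker\alpha)^\perp$ onto $(\ker\beta)^\perp$. Both kernels
contain $\cN$, whose dimension is that of the whole space, so they have
the same dimension. The isometry therefore extends to a unitary $U^*$ on
$\cE\oplus\cH$. Then $\alpha U=\beta$, which is \eqref{eq:system}. By
Lemma~\ref{lem:key}, the transfer function $F$ of $(\bE,U)$ satisfies
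$XV^*=V^*M_F$.

\section{The Converse}

Suppose that $XV^*=V^*M_F$, where $F$ is the transfer function of
$(\bE,U)$. Lemma~\ref{lem:key} provides an $L$ satisfying
\eqref{eq:system}. Multiply each side of \eqref{eq:system} on the right by
its own adjoint. Since $UU^*=I$, the result is \eqref{eq:lurk}. Thus
$\mu=L\bE(\cdot)L^*$ is an Agler decomposition for $(T,X)$, and
Theorem~\ref{thm:main} is proved. \qed

\section{Details on the Kernel and the Test Functions}\label{sec:details}

This section verifies the two facts about the annulus that were needed to
state the theorem.

\subsection{The kernel}

In \cite{MS}, Proposition~\ref{prop:k} is read off from a theta function
formula. The proof below uses only partial fractions, a classical device
for multiplying series of this kind; compare \cite{Ve}.

\begin{proof}[Proof of Proposition~\ref{prop:k}]
The function $K(x)=\sum a_nx^n$ is analytic for $q^2<|x|<1$, and
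$k(z,w)=K(z\bar w)$. The Laurent coefficients of $K(-x)K(x)$ are
$c_N=\sum_n(-1)^na_na_{N-n}$. This product is even, so $c_N=0$ for odd
$N$. Let $N\neq0$ be even and put $b_n=(-1)^na_n$. The identity
$(1-q^{2N})a_na_{N-n}=a_n-a_{n-N}$ gives
\[
 (1-q^{2N})c_N=\lim_{m\to\infty}\sum_{|n|\le m}(b_n-b_{n-N}).
\]
The sum telescopes, leaving $|N|$ consecutive terms $b_n$ near $n=m$ and
$|N|$ consecutive terms near $n=-m$. The sum of the first block tends to
$0$ because $N$ is even and $a_n\to1$ as $n\to\infty$. The sum of the
second tends to $0$ because $a_n\to0$ as $n\to-\infty$. So $c_N=0$, and
$K(-x)K(x)$ is the constant $c_0$.

Neither factor vanishes identically and the domain is connected, so
$c_0\ne0$. As the $a_n$ are real, $c_0=|K(iq)|^2>0$. Take $\gamma=1/c_0$.
\end{proof}

\subsection{The test functions}

We recall the classical product formula. The function
\[
 \theta(x)=\prod_{n\ge0}(1-q^{2n}x)(1-q^{2n+2}/x)
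\]
is analytic for $x\ne0$. Its zeros are the points $q^{2n}$,
$n\in\mathbb Z$, all simple, and
\[
 \theta(\bar x)=\overline{\theta(x)},\qquad
 \theta(1/x)=-\theta(x)/x,\qquad \theta(q^2/x)=\theta(x).
\]
For $|w|=\sqrt q$, the quotient $f_w(z)=\theta(z/w)/\theta(z\bar w)$ is
therefore analytic near $\overline{\bA}$, and its only zero there is a
simple one at $w$. Its modulus is $q^{-1/2}$ on $|z|=1$ and $1$ on
$|z|=q$. Hence $g_w(z)=q\,f_{\sqrt q}(z)f_w(z)/z$ is unimodular on both
circles, and $\psi_w=g_w/g_w(1)$ has the required properties. It is
unique by the maximum principle. The formula is jointly continuous in $w$
and $z\in\overline{\bA}$. So $w\mapsto\psi_w$ is a continuous injection of
a circle into $H^\infty(\bA)$, and thus a homeomorphism onto $\Psi$.

\begin{thebibliography}{BLTT}

\bibitem[Ag]{Ag} J.~Agler, \emph{On the representation of certain
holomorphic functions defined on a polydisc}, Oper. Theory Adv. Appl. 48,
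Birkh\"auser, 1990, 47--66.

\bibitem[Am]{Am} C.-G.~Ambrozie, \emph{Remarks on the operator-valued
interpolation for multivariable bounded analytic functions}, Indiana Univ.
Math. J. 53 (2004).

\bibitem[AEM]{AEM} C.-G.~Ambrozie, M.~Engli\v s and V.~M\"uller,
\emph{Operator tuples and analytic models over general domains in
$\mathbb C^n$}, J. Operator Theory 47 (2002), 287--302.

\bibitem[AE]{AE} C.~Ambrozie and J.~Eschmeier, \emph{A commutant lifting
theorem on analytic polyhedra}, Banach Center Publ. 67 (2005), 83--108.

\bibitem[BB]{BB} J.~A.~Ball and V.~Bolotnikov, \emph{Nevanlinna-Pick
interpolation for Schur-Agler class functions on domains with matrix
polynomial defining function in $\mathbb C^n$}, New York J. Math. 11
(2005), 247--290.

\bibitem[BG]{BG} J.~A.~Ball and M.~D.~Guerra Huam\'an, \emph{Test
functions, Schur-Agler classes and transfer-function realizations: the
matrix-valued setting}, Complex Anal. Oper. Theory 7 (2013);
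arXiv:1109.3795.

\bibitem[BtH]{BtH} J.~A.~Ball and S.~ter Horst, \emph{Multivariable
operator-valued Nevanlinna-Pick interpolation: a survey}, arXiv:0808.2457.

\bibitem[BLTT]{BLTT} J.~A.~Ball, W.~S.~Li, D.~Timotin and T.~T.~Trent,
\emph{A commutant lifting theorem on the polydisc}, Indiana Univ. Math. J.
48 (1999), 653--675.

\bibitem[BBD]{BBD} S.~Barik, M.~Bhattacharjee and B.~K.~Das,
\emph{Commutant lifting in the Schur-Agler class}, J. Operator Theory 91
(2024), 399--419; see also arXiv:2004.02254.

\bibitem[DM]{DM} M.~A.~Dritschel and S.~McCullough, \emph{Test functions,
kernels, realizations and interpolation}, in: Operator Theory, Structured
Matrices, and Dilations, Theta, 2007; arXiv:math/0612608.

\bibitem[FtHK]{FtHK} A.~E.~Frazho, S.~ter Horst and M.~A.~Kaashoek,
\emph{All solutions to an operator Nevanlinna-Pick interpolation problem},
arXiv:1804.08498.

\bibitem[MS1]{MSe} S.~McCullough and S.~Sultanic, \emph{Ersatz commutant
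lifting with test functions}, Complex Anal. Oper. Theory 1 (2007),
581--620.

\bibitem[MS2]{MS} S.~McCullough and S.~Sultanic, \emph{Agler-commutant
lifting on an annulus}, Integral Equations Operator Theory 72 (2012);
arXiv:1201.5592. Numbering refers to the arXiv version.

\bibitem[S]{S} D.~Sarason, \emph{Generalized interpolation in $H^\infty$},
Trans. Amer. Math. Soc. 127 (1967), 179--203.

\bibitem[Ve]{Ve} K.~Venkatachaliengar, \emph{Development of Elliptic
Functions According to Ramanujan}, edited and revised by S.~Cooper, World
Scientific, 2012.

\end{thebibliography}

\end{document}
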